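\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\need}{\mathrm{need}}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}{Example}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\title{On Envy-Free Revenue Maximization with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who offers $m$ identical items to $n$ buyers, each with a value per item and a hard budget. The seller may price every bundle size separately, and seeks the largest revenue such that no buyer envies a bundle she can afford. Feldman, Fiat, Leonardi and Sankowski (EC 2012) showed that this problem is NP-hard and gave a $1/2$-approximation, which to our knowledge has not been improved.

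We give a polynomial time approximation scheme for every nondegenerate market, a condition that excludes only finitely many hyperplanes of budget vectors. Envy-freeness, the budgets and the supply are all respected exactly. The scheme allows $m$ to be written in binary, and is fully polynomial if $m$ is written in unary. The same guarantees hold in every market if envy is disregarded when a price exactly equals the envious buyer's budget. Without that convention, we obtain a $(1-\eps)$-approximation for every market in time quasi-polynomial in $n$ and $m$.\\\\
\textbf{Keywords:} Multi-Unit Auction, Budget, Envy-free, Bundle Pricing, Approximation Scheme
\end{abstract}

\section{Introduction}

A publisher with a stock of identical advertising impressions often sells them in packages. An advertiser knows what an impression is worth to her, but cannot spend more than the budget of her campaign. The publisher may offer discounts or premiums on large packages. Fairness asks only that no advertiser should see another customer obtain a deal that she likes better and could have paid for.

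Feldman, Fiat, Leonardi and Sankowski~\cite{FFLS12} formalized this as the problem of {\em revenue maximizing envy-free multi-unit auctions with budgets}. There are $m$ identical items, and buyer $i$ has a value $v_i$ per item and a budget $b_i$. They proved NP-hardness and gave a polynomial time algorithm that earns half of the optimal revenue. Approximation schemes were later found for the restricted problem in which all items carry the same price~\cite{CLSZ14,BFMZ17}. For the general problem, with arbitrary bundle prices, we know of no guarantee better than $1/2$, and the existence of an approximation scheme has remained open.

Markets with hard budgets behave irregularly when several buyers reach their budgets at the same moment, so they are often studied in general position~\cite{AMPP09}. We use a condition of this kind, called {\em nondegeneracy} (Definition~\ref{def-nondeg}). For given values and supply, it fails only on finitely many hyperplanes of budget vectors. It requires no quantitative separation: values may coincide, and budgets may be exponentially close.

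\medskip
\noindent\textbf{Theorem 1.} \textit{For nondegenerate markets, revenue maximizing envy-free pricing has a polynomial time approximation scheme (PTAS), even if $m$ is written in binary. If $m$ is written in unary, it has a fully polynomial time approximation scheme (FPTAS).}

\medskip
In a degenerate market it matters whether a buyer may envy a deal that costs exactly her budget. She may in the standard definition, which we follow. She may not in the stability notion of Aggarwal et al.~\cite{AMPP09}, and we call this variant {\em weak} envy-freeness.

\medskip
\noindent\textbf{Theorem 2.} \textit{In every market, a $1-\eps$ fraction of the optimal envy-free revenue is earned by a weakly envy-free outcome that can be computed within the time bounds of Theorem 1. It is also earned by an envy-free outcome that can be computed in time quasi-polynomial in $n$ and $m$ (a QPTAS).}

\medskip
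Table~\ref{tab} collects these results. We do not obtain a PTAS for degenerate markets under the standard definition.

\begin{table}[h]
\small\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Previous ratio & $m$ in unary & $m$ in binary\\\hline
Nondegenerate markets, envy-free & $1/2$~\cite{FFLS12} & FPTAS & PTAS\\\hline
All markets, weakly envy-free & $1/2$~\cite{FFLS12} & FPTAS & PTAS\\\hline
All markets, envy-free & $1/2$~\cite{FFLS12} & QPTAS & open\\\hline
\end{tabular}
\caption{Results for bundle pricing. The benchmark is always the optimal envy-free revenue.}\label{tab}
\end{table}

Two features of the problem obstruct the usual rounding arguments (see Example~\ref{ex-sharp}).
\begin{itemize}
\item Allocations are not monotone. A buyer with a high value may receive a small bundle, because the large one is priced just above her budget. A slight reduction of that price then creates envy.
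\item Revenue is sensitive to supply. Removing one item from a large market can destroy a quarter of the revenue, so bundle sizes cannot be rounded freely either.
\end{itemize}

\paragraph{Our Techniques.}
We build on the method of Chen, Deng, Goldberg and Zhang~\cite{CDGZ12} for buyers with sharp demands. When valuations are products of a value and a quality, they add pairs of no-envy inequalities to show that the allocation is monotone. Prices then telescope along a single chain, a dynamic program chooses the chain, and a bounded number of exceptional items at one end is handled by enumeration.

With budgets, the same exchange argument applies to two buyers who can afford each other's deals. The chain becomes a tree, and prices telescope along its paths. Three further steps make this algorithmic. First, envy towards larger bundles can be ignored, since in a nondegenerate market it can be removed afterwards at no cost in revenue or supply. Second, envy between different branches of the tree can be ruled out by lines, called guards, drawn from a family of polynomial size. The dynamic program then needs only one unrounded number per state. Third, when $m$ is large we enumerate the $1/\eps$ largest bundles, and give up the next one to pay for rounding the sizes.

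\subsection{Related Work}

The algorithmic study of envy-free pricing began with Guruswami et al.~\cite{GHKKKM05}. For buyers with budgets and a single price per item, Colini-Baldeschi et al.~\cite{CLSZ14} and Br\^anzei et al.~\cite{BFMZ17} gave FPTASs whose benchmark is the best outcome with a single price. Colini-Baldeschi, Leonardi and Zhang~\cite{CLZ16} gave $1/4$-approximations for two classes of matching markets with budgets, and Monaco, Sankowski and Zhang~\cite{MSZ15} compared item and bundle pricing of identical items. Tang and Zhang~\cite{TZ15} proved monotonicity properties for sponsored search with budgets, and gave approximation schemes for that model under a relaxation of envy-freeness.

Our procedure for removing envy is an ascending auction in the tradition of Demange, Gale and Sotomayor~\cite{DGS86}, and of its extension to maximum prices in~\cite{AMPP09}. Raising prices from a reserve in order to secure revenue appears in~\cite{GHKKKM05}. What we need in addition is an invariant that keeps every bundle sold. We also use profit scaling~\cite{IK75}, the recursive splitting at a minimum known from Cartesian trees~\cite{Vu80}, and the merging rule of Bentley and Saxe~\cite{BS80}.

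\section{Preliminaries}

\subsection{Settings and Definitions}

A market has $m\ge1$ identical indivisible items and buyers $1,\ldots,n$. Buyer $i$ has a rational value $v_i>0$ and a rational budget $b_i>0$. We number the buyers so that $v_1\le\cdots\le v_n$, with equal values in nondecreasing order of budget. We write $|I|$ for the length of the input with $m$ in binary, and assume that $1/\eps$ is an integer and at least $4$.

A {\em deal} $(k,p)$ consists of an integer {\em size} $k\ge0$ and a price $p\ge0$. Buyer $i$ can {\em afford} it if $p\le b_i$. An {\em outcome} gives each buyer a deal $(m_i,\pi_i)$ such that $\sum_i m_i\le m$ and $\pi_i\le\min\{b_i,v_im_i\}$. Its {\em revenue} is $\sum_i\pi_i$.

A value $w$, or a buyer with that value, {\em prefers} $(k,p)$ to $(k',p')$ if $wk-p\ge wk'-p'$, and {\em strictly prefers} it if the inequality is strict. We use the following fact throughout. If $w$ prefers the larger of two deals, then so does every higher value. If $w$ prefers the smaller, then so does every lower value.

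\begin{Def}[Envy-freeness]
A buyer {\em envies} a deal if she can afford it and strictly prefers it to her own. An outcome is {\em envy-free} if no buyer envies another buyer's deal. It is {\em weakly envy-free} if no buyer $i$ envies another buyer's deal of price less than $b_i$. The largest revenue of an envy-free outcome is denoted by $\OPT$.
\end{Def}

\begin{Def}[Nondegenerate market]\label{def-nondeg}
Put $b_0=0$. A market is {\em nondegenerate} if $b_j\ne b_i+\sum_{l=1}^n z_lv_l$ for all distinct $i,j\in\{0,\ldots,n\}$ and all $z\in\{0,\ldots,m\}^n$.
\end{Def}

\subsection{Examples}

\begin{Exm}[Prices and sizes cannot be rounded]\label{ex-sharp}
Let $(v_1,b_1)=(1,100.5)$ and $(v_2,b_2)=(100,99.9)$. This market is nondegenerate. If $m=101$, giving $(100,100)$ to buyer $1$ and $(1,99.9)$ to buyer $2$ is envy-free and earns $199.9$. Lowering the first price to $99.9$ makes buyer $2$ envious. If $m=100$, then either buyer $1$ receives every item, or buyer $2$ can afford her deal and must receive at least as many items. The revenue is then at most $149.9$.
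\end{Exm}

\begin{Exm}[A degenerate market]
There is one item, and two buyers with value $2$ and budget $1$. Any sale makes the other buyer envious, so $\OPT=0$. A sale at price $1$ is weakly envy-free.
\end{Exm}

\subsection{Properties}

\begin{Lem}\label{lem-round}
If all values and budgets are integers, then rounding up all prices of an envy-free outcome gives an envy-free outcome. In particular, $\OPT$ is attained in every market.
\end{Lem}
\begin{proof}
Rounding up does not change who can afford which deal. It preserves every inequality $\pi_i\le z$ or $\pi_i-\pi_j\le z$ with $z$ an integer. The last claim follows by scaling.
\end{proof}

Consider an envy-free outcome. If two distinct deals in it have $k\le k'$ and $p\ge p'$, then a holder of $(k,p)$ envies $(k',p')$. Its distinct deals of positive size can therefore be listed as $(k_1,p_1),\ldots,(k_r,p_r)$, with strictly increasing sizes and prices. Put $(k_0,p_0)=(0,0)$. Part (a) of the next lemma is the exchange argument of~\cite{CDGZ12} in the presence of budgets.

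\begin{Lem}\label{lem-structure}
In any envy-free outcome, deals can be exchanged among buyers of equal value, preserving envy-freeness, so that the following hold for some {\em thresholds} $\rho_0=0$ and $\rho_1,\ldots,\rho_r\in\{1,\ldots,n\}$.
\begin{enumerate}
\item[(a)] If $i<j$ and $j$ can afford the deal of $i$, then $m_j\ge m_i$.
\item[(b)] Buyer $j$ holds the last deal $t$ with $\rho_t\le j$ and $p_t\le b_j$.
\item[(c)] For every $j\ge1$ and $t$, the last deal $d\le t$ with $\rho_d\le j$ is preferred by $v_j$ to each of the deals $0,\ldots,t$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $i<j$ violate (a). Buyer $j$ prefers her smaller deal, so it is cheaper and $i$ can afford it. If $v_i<v_j$, then $i$ strictly prefers it, a contradiction. Hence $v_i=v_j$, both buyers are indifferent, and we exchange their deals. This increases $\sum_i i\,m_i$, so (a) holds after finitely many exchanges.

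For $t\ge1$, let $\rho_t$ be the least $\rho\ge1$ such that
\begin{itemize}
\item[(i)] $v_\rho$ prefers deal $t$ to every earlier deal, and
\item[(ii)] every buyer $j\ge\rho$ who can afford deal $t$ holds deal $t$ or a later one.
\end{itemize}
The index of any holder of $t$ satisfies (i) by envy-freeness and (ii) by (a). So $\rho_t$ is at most that index, and (b) follows from (ii).

We prove (c) by induction on $t$. If $\rho_t\le j$, it follows from (i). Otherwise $\rho_t-1\ge j$, and (i) or (ii) fails for $\rho_t-1$. If (ii) fails, then buyer $\rho_t-1$ can afford $t$ and holds an earlier deal. In both cases $v_{\rho_t-1}$ prefers some earlier deal to $t$. So does $v_j$, and the claim for $t-1$ applies.
\end{proof}

\section{Computation for Nondegenerate Markets}\label{sec-nondeg}

In this section the market is nondegenerate. We prove the following form of Theorem 1.

\begin{Thm}\label{thm-main}
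An envy-free outcome with revenue at least $(1-\eps)\OPT$ can be computed
\begin{enumerate}
\item[(a)] in time $\poly(|I|,m,1/\eps)$, and
\item[(b)] in time $(n/\eps)^{O(1/\eps)}\poly(|I|)$.
\end{enumerate}
\end{Thm}

\subsection{Removing Envy Towards Larger Bundles}

\begin{Def}[Ladder]
A {\em ladder} places the buyers in positions $1,\ldots,n$, one in each. Position $s$ has a holder $h(s)$ and a deal $(k_s,x_s)$. With $(k_0,x_0)=(0,0)$, we require that
\begin{enumerate}
\item[(L1)] sizes and prices are nondecreasing in $s$, $\sum_sk_s\le m$, and $x_s\le b_{h(s)}$;
\item[(L2)] $x_s-x_d\le v_{h(s)}(k_s-k_d)$ for $0\le d<s$;
\item[(L3)] if $1\le d<s$ and $b_{h(d)}>x_s$, then $v_{h(d)}\le v_{h(s)}$.
\end{enumerate}
\end{Def}

By Lemma~\ref{lem-structure}(a), an envy-free outcome becomes a ladder when the buyers are listed by size, and equal sizes by value. In a general ladder, buyers may envy higher positions.

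We use the following operation twice. To {\em sink} a buyer from position $t$ to a vacant position $d<t$, let her walk through the positions $t-1,\ldots,d+1$. Whenever the walker has a higher value than the holder, she takes the position and the old holder walks on. The last walker takes position $d$. Nobody moves up, so all budgets are respected. At each position $s$ that is passed, the holder's value does not decrease, and it is at least the value of the walker who continues below $s$. Hence (L2) and (L3) remain true at $s$.

\begin{Lem}\label{lem-repair}
Any ladder can be turned in polynomial time into an envy-free outcome with the same sizes and at least the same revenue.
\end{Lem}
\begin{proof}
We proceed in rounds, each of which keeps a ladder and lowers no price.

{\em Raising the prices.} For fixed holders and sizes, (L1) and (L2) are difference constraints on the prices. Replace the prices by the largest solution. This preserves (L3).

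In the largest solution, $x_s$ is the length of a shortest simple path. The path starts with the bound $x_0=b_0$ or with a bound $x_{s'}\le b_{h(s')}$, and continues with constraints $x_d\le x_{d+1}$ and (L2). Thus $x_s=b_i+\sum_lz_lv_l$ for some $i$ and some $z\in\{0,\ldots,m\}^n$. Suppose $x_s=b_j$ for a buyer $j$. Nondegeneracy gives $i=j$, and so $z=0$. The path then starts at the position of $j$, and sizes do not increase along it. So deal $s$ is no larger and no cheaper than the deal of $j$, and she does not envy it. Consequently, if $j$ envies $s$, then $x_s<b_j$.

{\em Finding an exhausted budget.} If there is no envy, stop. Otherwise let $x$ be the lowest price of an envied position, and let $j$ envy a position of that price. Let $T$ be the set of positions of price $x$ that have the largest size among such positions. Buyer $j$ envies all of $T$, so by (L2) she is below $T$.

Any position above $T$ has a higher price, yet the prices in $T$ cannot be raised together. Hence some $t\in T$ has either $x_t=b_{h(t)}$, or equality in (L2) for some $d$ below $T$. In the second case the deals $d$ and $t$ differ, so $k_d<k_t$ and $x_d<x$. By (L3) we have $v_j\le v_{h(t)}$, so $j$ prefers $d$ to $t$, and therefore envies $d$. This contradicts (L2) if $d=0$, and the choice of $x$ otherwise. Thus $x_t=b_{h(t)}$.

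Moreover, $j$ prefers $t$ to every lower position. She does not envy the cheaper ones, and those of price $x$ are no larger than $t$.

{\em Replacing the holder.} Among the buyers below $t$ with budget greater than $x_t$, let $j^*$ have the highest value, and let $d$ be her position. Move $j^*$ to $t$, and sink the old holder from $t$ to $d$. At $t$, (L2) holds because $v_{j^*}\ge v_j$. Condition (L3) holds there by the choice of $j^*$ and because the old holder has budget exactly $x_t$. By (L3), all old holders of $d+1,\ldots,t$ have value at least $v_{j^*}$. So the value of the holder of $d$ does not decrease, and (L2) and (L3) hold at $d$. Positions outside $d,\ldots,t$ keep their holder and the set of buyers below them. We again have a ladder.

A buyer moves up only to a position priced below her budget. The buyer removed from $t$ therefore never returns to $t$, and there are at most $n^2$ replacements.
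\end{proof}

Let $\mu$ be the smallest of all values and budgets. List the buyers by index, and give $(1,\mu)$ to buyer $n$ and $(0,0)$ to the others. This is a ladder, so
\begin{equation}\label{eq-mu}
\mu\le\OPT\le\textstyle\sum_ib_i.
\end{equation}

\subsection{Candidate Plans}\label{sec-plans}

By~\eqref{eq-mu}, polynomially many guesses $P=2^i\mu$ include one with $\OPT\le P\le2\OPT$. Our algorithms try all guesses and keep the best outcome, so we analyze this one. Put $\delta=\eps P/(2n)$, so that $n\delta\le\eps\OPT$.

The {\em grid} $0=g_0<g_1<\cdots<g_C$ consists of all budgets and all multiples of $\delta$ in $[0,P]$. Thus $C=O(n/\eps)$. Put $g_{C+1}=\infty$. The {\em cell} of a price $p\le g_C$ is the least $c\ge1$ with $p\le g_c$. Buyer $j$ can afford a price in cell $c$ if and only if $g_c\le b_j$. The {\em credit} of cell $c$ is $\lfloor\min\{g_{c-1},P\}/\delta\rfloor$.

\begin{Def}[Plan]
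A {\em plan} is a sequence of {\em options} $(k_t,c_t,\rho_t)$, $t=1,\ldots,r$, with nondecreasing positive sizes $k_t$, nondecreasing cells $c_t$, and thresholds $\rho_t\in\{1,\ldots,n\}$. We write
\[w_t=v_{\rho_t},\qquad a_t=g_{c_t-1},\qquad\beta_t=g_{c_t}.\]
Buyer $j$ {\em qualifies} for option $t$ if $j\ge\rho_t$ and $b_j\ge\beta_t$. Everyone qualifies for option $0$, which has size and credit $0$. Each buyer is assigned the last option for which she qualifies. The {\em supply} and {\em credit} of the plan are the totals, over all buyers, of the assigned sizes and credits.

Prices $x_0=0,x_1,\ldots,x_r$ {\em support} the plan if $a_t\le x_t\le\beta_t$ for $t\ge1$ and
\begin{equation}\label{eq-support}
x_t-x_d\le w_t(k_t-k_d)\qquad\text{for }0\le d<t.
\end{equation}
\end{Def}

The sizes, cells and thresholds of an envy-free outcome form a plan. By Lemma~\ref{lem-structure}, this plan assigns each buyer her own deal, and the outcome's prices support it. A price $p\le P$ lies in a cell of credit at least $p/\delta-1$. Hence
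\begin{equation}\label{eq-credit}
\delta\cdot(\text{credit of the plan})\ge(\text{revenue of the outcome})-\eps\OPT.
\end{equation}

\begin{Prop}\label{prop-plan}
Given a plan of supply at most $m$ and supporting prices, one can compute in polynomial time an envy-free outcome whose revenue is at least $\delta$ times the credit of the plan.
\end{Prop}
\begin{proof}
Put $x'_t=\min_{s\ge t}x_s$. These prices are nondecreasing, and $a_t\le x'_t\le\beta_t$. To check~\eqref{eq-support}, let $d<t$ and $x'_d=x_s$ with $s\ge d$. If $s\ge t$, then $x'_t\le x'_d$. Otherwise $x'_t\le x_t\le x_s+w_t(k_t-k_s)\le x'_d+w_t(k_t-k_d)$.

List the buyers by assigned option, and within an option by index. Give the buyers of option $t$ the deal $(k_t,x'_t)$. They have budget at least $\beta_t$ and value at least $w_t$, so (L1) and (L2) hold. If $j$ is assigned an earlier option than $t$ and $b_j>x'_t\ge a_t$, then $b_j\ge\beta_t$, because budgets are grid points. Hence $j<\rho_t$, which gives (L3). Now apply Lemma~\ref{lem-repair}.
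\end{proof}

It remains to find a supported plan of large credit. We allow some side constraints, which are needed when $m$ is large. Fix a subset of the buyers, a size bound $M$, a supply bound $S\ge0$, a cell $\bar c$, and rational price floors $\phi(1),\ldots,\phi(M)$. Call an envy-free outcome for these buyers {\em admissible} if it uses at most $S$ items, and each deal $(k,p)$ with $k>0$ has $k\le M$, cell at most $\bar c$, and $p\ge\phi(k)$.

\begin{Prop}\label{prop-dp}
One can compute a plan for these buyers with sizes at most $M$, cells at most $\bar c$ and supply at most $S$, together with supporting prices $x_t\ge\phi(k_t)$, whose credit is at least that of the plan of any admissible outcome. The time is polynomial in $M$, $1/\eps$ and the length of the data.
\end{Prop}

We prove this in the next two subsections, where ``buyer'' means a buyer of the subset.

\subsection{Decomposing a Plan into Blocks}

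Let $\mathcal G$ be the family of all lines
\begin{equation}\label{eq-guards}
k\longmapsto g+w(k-\kappa)-\frac{i}{n}(W-w),
\end{equation}
where $g$ is a grid point, $w\le W$ are values of buyers, $\kappa\in\{1,\ldots,M\}$, and $i\in\{0,\ldots,n(M+1)\}$. A {\em guard} is a line in $\mathcal G$ or one of the constants $\pm\infty$. There are polynomially many guards.

A {\em block} is a tuple $B=(\kappa,c,e,\lambda,G)$. It stands for a run of options that directly follows a {\em base} option of size $\kappa$ and cell $c$. The {\em buyers of $B$} are those $j\ge\lambda$ with $g_c\le b_j<g_e$, and $G$ is a guard.

\begin{Def}[Filling]\label{def-fill}
A {\em filling} of $B$ and its {\em need} are defined recursively. The empty filling has need $-\infty$. Any other filling consists of
\begin{itemize}
\item a {\em root} option $t$ with $\kappa<k_t\le M$, \ $c\le c_t\le\min\{e-1,\bar c\}$, \ $\rho_t\ge\lambda$, and $G(k_t)\le\beta_t$;
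\item a guard $G_t$, which is $+\infty$ or has slope $w_t$, with $G_t(k)\ge G(k)$ for $k=\kappa+1,\ldots,M$;
\item a filling $L_t$ of the {\em left block} $(\kappa,c,c_t,\rho_t,G_t)$, whose base is the base of $B$;
\item a filling $R_t$ of the {\em right block} $(k_t,c_t,e,\rho_t,G)$, whose base is $t$.
\end{itemize}
The number $y_t=\max\{a_t,\phi(k_t),\need(R_t)\}$ must satisfy $y_t\le\min\{\beta_t,G_t(k_t)\}$. The need of the filling is
\[\max\{\,y_t-w_t(k_t-\kappa),\ \need(L_t)\,\}.\]
Its options are listed in the order $L_t,t,R_t$. A {\em complete filling} is a filling of $(0,1,C+1,1,-\infty)$, with base option $0$, whose need is at most $0$.
\end{Def}

The need is a lower bound on the price of the base, obtained by telescoping~\eqref{eq-support} along the tree. The guard $G_t$ ensures that the options of $L_t$ can be priced high enough not to attract the buyers of $t$.

Let $u(t)$ be the base of the block whose root is $t$. The options of $L_t$ are exactly those strictly between $u(t)$ and $t$. They have thresholds at least $\rho_t$ and cells less than $c_t$.

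\begin{Lem}\label{lem-sound}
The options of a complete filling form a plan with at most $CM$ options. Supporting prices with $x_t\ge\phi(k_t)$ can be computed in polynomial time.
\end{Lem}
\begin{proof}
Put $\ell_t(k)=y_t+w_t(k-k_t)$ and $y_0=0$. Passing to a left or right block never lowers the guard at sizes above the new base. Since $\ell_t\le G_t$, we get
\begin{equation}\label{eq-cap}
\ell_t(k_d)\le G_t(k_d)\le\beta_d\qquad\text{for }d\in L_t.
\end{equation}
For such $d$ we also have $\beta_d\le a_t\le y_t$, and so $k_d\le k_t$. The sizes in $R_t$ exceed $k_t$. Hence sizes and cells are nondecreasing, and sizes strictly increase within a cell. This proves the first claim.

We next show that for $0\le d<t$,
\begin{equation}\label{eq-reduce}
\ell_t(k_d)\le y_d,\quad\text{or}\quad\ell_t(k_d)\le\ell_s(k_d)\text{ for some $s$ with $d\in L_s$}.
\end{equation}
Use induction on $t$, and let $u=u(t)$. The definition of need gives $\ell_t(k_u)\le y_u$, which settles the case $u=d$. If $u<d$, then $d\in L_t$ and we take $s=t$. If $u>d$, then $w_u\le w_t$ implies $\ell_t(k_d)\le\ell_u(k_d)$, and we apply the claim for $u$.

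Define $x_0=0$ and $x_d=\max_{t\ge d}\ell_t(k_d)$ for $d\ge1$. Then $x_d\ge y_d\ge\max\{a_d,\phi(k_d)\}$. By~\eqref{eq-reduce}, $x_d=\ell_s(k_d)$ for some $s$ with $s=d$ or $d\in L_s$. In both cases $w_s\le w_d$, and $x_d\le\beta_d$ by~\eqref{eq-cap} or by $y_d\le\beta_d$. Also, \eqref{eq-reduce} gives $\ell_s(0)\le0$. So for every $0\le d'<d$,
\[x_{d'}\ge\ell_s(k_{d'})=x_d-w_s(k_d-k_{d'})\ge x_d-w_d(k_d-k_{d'}),\]
which is~\eqref{eq-support}.
\end{proof}

\subsection{Bounding the Number of Guards}

An optimal outcome has natural guards, namely lines through its own deals. Its prices can be sums of many different values, so we cannot enumerate those lines. The next lemma shows that $\mathcal G$ suffices. The reason is that sizes are integers. A guard has to dominate the previous one only from one item beyond its base, and over that one item every increase in slope leaves room for rounding.

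\begin{Lem}\label{lem-complete}
The plan of any admissible outcome is the plan of a complete filling.
\end{Lem}
\begin{proof}
Let the outcome have deals $(k_t,p_t)$ and thresholds as in Lemma~\ref{lem-structure}. As the root of any run of options, choose the first one with the smallest threshold. Then $u(t)$ is the last $d<t$ with $\rho_d\le\rho_t$. Every $d\in L_t$ has $c_d<c_t$, since otherwise the holders of $d$ would qualify for $t$. So the conditions on sizes, cells and thresholds hold.

Put $A_t(k)=p_{u(t)}+w_t(k-k_{u(t)})$. Apply Lemma~\ref{lem-structure}(c) with $j=\rho_t$, to the deals up to $t$ and to the deals up to $t-1$. This gives
\begin{equation}\label{eq-A}
p_t\le A_t(k_t),\qquad p_d\ge A_t(k_d)\quad\text{for }d<t.
\end{equation}
By the first inequality and induction on the recursion, $y_t\le p_t\le\beta_t$, and the need of each block is at most the price of its base. In particular, the whole filling has need at most $0$. It remains to choose guards $G_t\ge A_t$, which gives $y_t\le G_t(k_t)$, subject to the two conditions on $G$ in Definition~\ref{def-fill}. These conditions are void for $G=-\infty$.

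If $L_t$ is empty, take $G_t=+\infty$. Otherwise $G_t$ is the guard of the left block of $t$, of the right block of that block, of its right block, and so on. For the root $s$ of each of these blocks, we need
\begin{equation}\label{eq-cond}
G_t(k_s)\le\beta_s,\qquad\text{and}\qquad G_t(k_{u(s)}+1)\le G_s(k_{u(s)}+1)\ \text{ if }L_s\ne\emptyset.
\end{equation}
The second inequality extends to all larger sizes, because $w_s\ge w_t$.

Let $\nu_t\le n$ be the number of options in $L_t$. By induction on $\nu_t$, we construct a line $G_t(k)=g+w_t(k-\kappa)-E$ satisfying~\eqref{eq-cond}, and a value $W\ge w_t$ of some buyer. Here $g$ is a grid point, $\kappa$ is the size of an option in $L_t$, $E$ is an integer multiple of $(W-w_t)/n$, and
\begin{equation}\label{eq-inv}
0\le E\le\Big(M+\frac{\nu_t}n\Big)(W-w_t),\qquad G_t-A_t\ge\Big(1-\frac{\nu_t}n\Big)(W-w_t).
\end{equation}
This gives $G_t\in\mathcal G$ and $G_t\ge A_t$, as required.

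Let $\widehat G$ be the highest line of slope $w_t$ that satisfies~\eqref{eq-cond}. If an inequality of the first kind is tight, take $G_t=\widehat G$, with $g=\beta_s$, $\kappa=k_s$, $E=0$ and $W=w_t$. Then~\eqref{eq-inv} holds, since $\beta_s\ge p_s\ge A_t(k_s)$.

Otherwise $\widehat G(k^*)=G_s(k^*)$ for some $s$, where $k^*=k_{u(s)}+1$. Let $g,\kappa,E_s,W$ be the data of $G_s$, and note that $k^*\le\kappa\le M$. Then $\widehat G(k)=g+w_t(k-\kappa)-\widehat E$, where
\[0\le\widehat E=E_s+(w_s-w_t)(\kappa-k^*)\le\Big(M+\frac{\nu_s}n\Big)(W-w_t).\]
By~\eqref{eq-A} we have $A_s(k_{u(s)})=p_{u(s)}\ge A_t(k_{u(s)})$, so $A_s(k^*)-A_t(k^*)\ge w_s-w_t$. Evaluating at $k^*$,
\[\widehat G-A_t\ge\Big(1-\frac{\nu_s}n\Big)(W-w_s)+(w_s-w_t)\ge\Big(1-\frac{\nu_s}n\Big)(W-w_t).\]
Obtain $E$ by rounding $\widehat E$ up to a multiple of $(W-w_t)/n$; if $W=w_t$, then $E=\widehat E=0$. Since $\nu_t\ge\nu_s+1$, both parts of~\eqref{eq-inv} hold. The rounding lowers the line, so~\eqref{eq-cond} is preserved.
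\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dp}]
By induction on the recursion, every buyer of a block qualifies for its base and for no option after the block. If the filling is empty, all these buyers are assigned the base. If it has root $t$, the buyers $j<\rho_t$ are assigned the base, and the others are partitioned into the buyers of the left and right blocks. Thus the supply and credit of the buyers of a block are those of its two sub-blocks, plus terms determined by the block and its root.

For every block, every supply up to $nM$, and every credit up to $2n^2/\eps$, store a filling with these totals and the least need, if there is one. Replacing $L_t$ or $R_t$ by a filling of the same block with smaller need keeps all conditions true and does not increase the need. So each entry is found by trying the empty filling and all choices of a root, a guard and a pair of entries for the sub-blocks. The recursion is well founded: a right block has larger $\kappa$, and a left block has the same $\kappa$ and smaller $e$. The table has polynomial size, and the needs have polynomial length.

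Return the complete filling of largest credit among those of supply at most $S$. Lemmas~\ref{lem-sound} and~\ref{lem-complete} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Apply Proposition~\ref{prop-dp} to all buyers, with $M=S=m$, $\bar c=C$ and $\phi=0$. An optimal outcome is admissible. By~\eqref{eq-credit} and Proposition~\ref{prop-plan}, we obtain revenue at least $(1-\eps)\OPT$.
\end{proof}

\subsection{Algorithm for Large Supply}

Put $\tau=1/\eps$ and $M=3n^2$. For a positive integer $\sigma\le m$, the {\em $\sigma$-market} sells $\lfloor m/\sigma\rfloor$ packs of $\sigma$ items. Buyer $i$ has value $\sigma v_i$ per pack and budget $b_i$. This market is nondegenerate, and its envy-free outcomes are envy-free outcomes of the original market. We keep the same grid, and $\OPT$ still refers to the original market. Put $q=\max\{n-\tau,0\}$, and call $q+1,\ldots,n$ the {\em top} positions.

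\begin{Lem}\label{lem-pack}
For some power of two $\sigma\le m$, the $\sigma$-market has a ladder with revenue at least $(1-\eps)\OPT$, prices at most $P$, and sizes at most $M$ in positions $1,\ldots,q$.
\end{Lem}
\begin{proof}
Take the ladder of an optimal outcome. If $k_q<n^2$, which includes the case $q=0$, take $\sigma=1$. Otherwise choose $\sigma$ with $n^2\sigma\le k_q<2n^2\sigma$. Delete position $q$, add a bottom position with the deal $(0,0)$, and sink the displaced buyer to it. The result is a ladder. We have freed $k_q$ items and lost the price $x_q\le\OPT/(\tau+1)$.

Renumber the positions $1,\ldots,n$. If position $s$ now has $k$ items, give it $\lfloor k/\sigma\rfloor+s$ packs instead. Measured in items, the difference between a position and a lower one does not decrease, so (L2) is preserved. At most $\sigma n(n+1)/2\le n^2\sigma$ items are added, which is no more than were freed. Positions $1,\ldots,q$ have at most $2n^2+n\le M$ packs each.
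\end{proof}

\begin{Lem}\label{lem-top}
For each $\sigma$, one can list $(n/\eps)^{O(\tau)}$ vectors with the following property. For the $\sigma$ of Lemma~\ref{lem-pack}, the $\sigma$-market has a ladder with revenue at least $(1-2\eps)\OPT$ and sizes at most $M$ in positions $1,\ldots,q$, whose vector of top sizes is in the list.
\end{Lem}
\begin{proof}
Take the ladder of Lemma~\ref{lem-pack}. For a top position $t$, let $\omega_t$ be its holder's value per pack, and let $\alpha_t$ be the largest grid point not exceeding $x_t$. Put $f_0=\alpha_0=0$ and
\[f_t=\max\Big\{f_d+\frac{\alpha_t-\alpha_d}{\omega_t}\ :\ d=0\text{ or }q<d<t\Big\}.\]
We claim that $k_t\ge f_t+(x_t-\alpha_t)/\omega_t$. Let $d$ be the least maximizer. Then $d=0$ or $\omega_d\le\omega_t$, since otherwise a maximizer for $f_d$ would be at least as good for $f_t$. By (L2) and induction,
\[k_t\ge k_d+\frac{x_t-x_d}{\omega_t}\ge f_d+\frac{x_d-\alpha_d}{\omega_t}+\frac{x_t-x_d}{\omega_t}=f_t+\frac{x_t-\alpha_t}{\omega_t}.\]
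In particular, $k_t\ge f_t$ at every top position.

Put $H=\tau(M+\tau)$, and suppose that some top position has $k_t>f_t+H$. Give every top position $t$ the size $\lfloor f_t\rfloor+M+t-q$ and the price $\alpha_t$. Reduce each lower price $x_d$ to $\min\{x_d,\alpha_{q+1}\}$. The top sizes now total at most $\sum_tf_t+H$, which is less than before. Two top sizes $d<t$ differ by at least $f_t-f_d$, and top size $t$ exceeds $M$ by at least $f_t$. With the definition of $f_t$, this gives (L2) at the top positions. Price differences among the other positions have not grown. Each price falls by at most $\delta$, and a budget above a new price is also above the old one, so (L3) holds. We have a ladder, and have lost at most $n\delta\le\eps\OPT$.

In either case, every top size is an integer in $[f_t,f_t+H]$. The list is obtained by trying all $\alpha_t$, all $\omega_t$, and all integers in these intervals.
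\end{proof}

\begin{center}\small
\fbox{\parbox{6.1in}{
{\sc Large-Supply.} For every power of two $\sigma\le m$, work in the $\sigma$-market. For every vector in its list, try every plan whose sizes are the distinct entries of the vector that exceed $M$. Call the options of this plan {\em large}.
\begin{enumerate}
\item From the last large option to the first, set
\[x_t=\max\Big\{a_t,\ \max_{s>t}\big(x_s-w_s(k_s-k_t)\big)\Big\}.\]
Put $\phi(k)=\max_t\big(x_t-w_t(k_t-k)\big)$, and let $\bar c$ be the cell of the first large option. If there is no large option, put $\phi=0$ and $\bar c=C$.
\item Remove the buyers who qualify for a large option. Let $S$ be the number of packs left after serving them. Discard this plan if $S<0$, or $\phi(0)>0$, or $x_t>\beta_t$ for some $t$.
\item Apply Proposition~\ref{prop-dp} to the remaining buyers, append the large options, and apply Proposition~\ref{prop-plan}.
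\end{enumerate}
Output the best outcome found.}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
The combined plan in step 3 is supported. Indeed, \eqref{eq-support} holds within each part by construction, and it holds across the parts because $x_d\ge\phi(k_d)$ for option $0$ and every other option that is not large. So every outcome found is envy-free.

By Lemmas~\ref{lem-top} and~\ref{lem-repair}, some $\sigma$-market has an envy-free outcome with revenue at least $(1-2\eps)\OPT$ whose sizes above $M$ come from a listed vector. Let its prices be $p_t$, and consider the iteration that tries the large options of its plan. Since the $p_t$ support that plan, backward induction gives $x_t\le p_t\le\beta_t$. Hence $p_d\ge\phi(k_d)$ for every deal $d$ of size at most $M$, including $d=0$. The iteration is not discarded, and the deals of the remaining buyers form an admissible outcome. By~\eqref{eq-credit}, the revenue obtained is at least $(1-3\eps)\OPT$.

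There are $(n/\eps)^{O(\tau)}$ iterations for each $\sigma$, and each takes time $\poly(|I|,1/\eps)$. Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

\section{Computation for Arbitrary Markets}

We now drop nondegeneracy and prove the following form of Theorem 2.

\begin{Thm}\label{thm-all}
In any market, revenue at least $(1-\eps)\OPT$ is earned by
\begin{enumerate}
\item[(a)] a weakly envy-free outcome computable within either time bound of Theorem~\ref{thm-main}, and
\item[(b)] an envy-free outcome computable in time $(nm/\eps)^{O(\eps^{-2}\log^2(n/\eps))}\poly(|I|)$.
\end{enumerate}
\end{Thm}

In both parts it suffices to earn $(1-2\eps)\OPT$. Scale the money so that all values and budgets are integer multiples of $2n/\eps$. By Lemma~\ref{lem-round}, so are the prices of some optimal outcome.

\subsection{Weakly Envy-Free Outcomes}

\begin{proof}[Proof of Theorem~\ref{thm-all}(a)]
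Replace each $b_i$ by $b'_i=b_i+i/(n+1)$. The numbers $0,b'_1,\ldots,b'_n$ have distinct fractional parts, so the new market is nondegenerate. The same integer prices are affordable in both markets. Together with~\eqref{eq-mu}, this shows that the new optimum satisfies $\OPT'\ge\max\{\OPT,n/\eps\}$.

Apply Theorem~\ref{thm-main} to the new market, and round the prices $\pi_i$ down. This is an outcome of the original market, with revenue at least $(1-\eps)\OPT'-n\ge(1-2\eps)\OPT$. If $\lfloor\pi_j\rfloor<b_i$, then $\pi_j<b'_i$, and so $\pi_i-\pi_j\le v_i(m_i-m_j)$. The right side is an integer, so the inequality survives the rounding.
\end{proof}

\subsection{Envy-Free Outcomes}

Lemma~\ref{lem-repair} fails in degenerate markets, so we must control envy in both directions. We let the dynamic program treat envy towards larger bundles exactly. In the other direction, we allow a buyer to move to a smaller bundle of almost the same price.

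Assume $\OPT>0$, and guess a power of two $\delta\ge1$ such that $P=2n\delta/\eps$ lies in $[\OPT,2\OPT]$. Put $\theta_i=\lfloor\delta(1+\eps)^i\rfloor$, and let $K$ be least with $\theta_K\ge P$. The grid now consists of $0$, the budgets and $\theta_0,\ldots,\theta_K$. We use only cells $c$ with $g_c\le\theta_K$. The {\em class} of such a cell is the least $i$ with $g_c\le\theta_i$. Its credit is now $\lfloor(1+\eps)^{i-1}\rfloor$, which is $0$ for $i=0$. An integer price $p$ in the cell satisfies
\begin{equation}\label{eq-class}
p/(1+\eps)-\delta\le\delta\cdot\text{credit}\le p.
\end{equation}

Plans are as before, with strictly increasing sizes at most $m$. Put $\rho_0=0$, $v_0=0$ and $w_t^-=v_{\rho_t-1}$. Let $a_t^+$ be the least integer price in cell $c_t$, and let $u(t)$ be the last $d<t$ with $\rho_d\le\rho_t$. The {\em parent} of $t$ is the last $d<t$ with $\rho_d<\rho_t$. With $\beta_0=\infty$, define
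\[z_t=\min\Big\{\beta_t,\ \min_{s\text{ a child of }t}\big(z_s-w_s^-(k_s-k_t)\big)\Big\}.\]

We consider lines whose slopes are values of buyers. Such a line has {\em depth $1$} if, at some size in $\{1,\ldots,m\}$, it equals the least integer price of some cell. It has {\em depth $i+1$} if it meets a line of depth $i$ at such a size. There are at most $C(nm)^i$ lines of depth $i$, and they include those of smaller depth. Put $D=K+1+\lceil\log_2n\rceil$. For a set $\Lambda$ of lines, $\Lambda(k)$ denotes their maximum at $k$, which is $-\infty$ if $\Lambda$ is empty.

\begin{Def}[Certified plan]
A {\em certified plan} is a plan in which some options are {\em marked}, and each option $t\ge1$ has a set $\Lambda_t$ of at most $D$ lines of depth $D$. With $\Lambda_0(0)=0$, we require $z_0\ge0$ and the following for $t\ge1$.
\begin{enumerate}
\item[(C1)] If $t$ is marked, then $\Lambda_t$ is a single line of slope $w_t$, and $\Lambda_t(k_t)\ge a^+_t$. If $t$ is unmarked, then $t>1$, $u(t)=t-1$, and $t-1$ has the same class as $t$.
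\item[(C2)] $\Lambda_t(k)\le\Lambda_{u(t)}(k)$ for $k=0,\ldots,k_{u(t)}$.
\item[(C3)] $y_t\le z_t$, where $y_t=\max\{a_t^+,\Lambda_t(k_t)\}$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lem-cert-sound}
From a certified plan of supply at most $m$, one can compute an envy-free outcome whose revenue is at least $\delta$ times the credit of the plan.
\end{Lem}
\begin{proof}
Set $x_0=0$ and
\begin{equation}\label{eq-x}
x_t=\max\Big\{y_t,\ \min_{d<t}\big(x_d+w^-_t(k_t-k_d)\big)\Big\}.
\end{equation}
Taking $d$ to be the parent of $t$ shows by induction that $x_t\le z_t$. Hence $x_t$ is an integer in cell $c_t$.

We claim that $x_d\ge\Lambda_t(k_d)$ for all $d\le t$. Use induction on $t$, and then on $d$. The case $d=t$ is immediate, and the case $d\le u(t)$ follows from (C2). If $u(t)<d<t$, then $t$ is marked and $\rho_d>\rho_t$. So $\Lambda_t$ is a line of slope $w_t\le w_d^-$, and for some $d'<d$,
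\[x_d\ge x_{d'}+w_d^-(k_d-k_{d'})\ge\Lambda_t(k_{d'})+w_t(k_d-k_{d'})=\Lambda_t(k_d).\]

It follows that for every marked $s$, the value $w_s$ prefers $(k_s,x_s)$ to all earlier deals. If $x_s=y_s$, this is the claim. Otherwise $x_s$ equals the minimum in~\eqref{eq-x}, and even $w^-_s$ has this preference.

Let buyer $j$ be assigned option $t$. Any later deal $t'$ that she can afford has $\rho_{t'}>j$. So $v_j\le w^-_{t'}$, and by~\eqref{eq-x} she prefers some earlier deal to $t'$. She can afford that deal too. Thus one of her best affordable deals is among $0,\ldots,t$. If $t\ge1$, let $s\le t$ be the last marked option. By (C1), options $s,\ldots,t$ have the same class, and $\rho_s\le\rho_t\le j$. So one of her best affordable deals is among $s,\ldots,t$.

Give each buyer such a deal. The outcome is envy-free, nobody receives more than her assigned size, and~\eqref{eq-class} gives the revenue bound.
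\end{proof}

\begin{Lem}\label{lem-cert-complete}
Some certified plan has supply at most $m$ and credit at least $(1-2\eps)\OPT/\delta$.
\end{Lem}
\begin{proof}
Take an optimal outcome with integer prices $p_t$, and its plan. By~\eqref{eq-class}, the credit is large enough. Suppose that $1\le u(t)<t-1$ for some $t$, and that $u(t)$ has the same class as $t$. The holders of the deals strictly between $u(t)$ and $t$ have indices above $\rho_t$. By Lemma~\ref{lem-structure}, they cannot afford $t$, and they prefer $u(t)$ to all earlier deals. Moving all of them to $u(t)$ preserves envy-freeness and the credit, and uses fewer items. Repeat this step, recomputing the plan each time, until it no longer applies.

Mark $t$ if $u(t)=0$ or if $u(t)$ has a lower class than $t$. The unmarked options then satisfy (C1). If $d$ is the parent of $t$, then $p_t\ge p_d+w^-_t(k_t-k_d)$. This is Lemma~\ref{lem-structure}(c) with $j=\rho_t-1$, and is trivial if $\rho_t=1$. Hence $z_t\ge p_t$ for all $t\ge0$.

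We construct the sets $\Lambda_t$ from the last option to the first. Every line of $\Lambda_t$ will have slope at least $w_t$, and height at most $p_t$ at $k_t$. Let $J_t$ be the disjoint union of the sets $\Lambda_s$ with $u(s)=t$. Since $p_s-p_t\le w_s(k_s-k_t)$, the lines of $J_t$ have height at most $p_t$ at $k_t$. For $t=0$, this gives (C2) for all $s$ with $u(s)=0$. For $t\ge1$ their slopes are at least $w_t$, and we proceed as follows, giving each line a {\em level} and a {\em weight}.
\begin{itemize}
\item If $t$ is marked, let $\Lambda_t$ be the line of slope $w_t$ with height $\max\{a_t^+,J_t(k_t)\}$ at $k_t$. Its level is one more than the largest level in $J_t$, or $1$ if $J_t$ is empty. Its weight is one more than the total weight of $J_t$.
\item If $t$ is unmarked, start from $J_t$. While two lines have equal level, replace them by the line with the smaller of their slopes and the larger of their heights at $k_t$. Its level is one higher, and its weight is the sum of their weights. Let $\Lambda_t$ be the result.
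\end{itemize}
Each new line is at least as high as the lines it replaces at all $k\le k_t$, and it keeps the two stated properties. So (C1), (C2) and (C3) hold.

A line of level $i$ has depth $i$, and the levels in $\Lambda_t$ are distinct. It therefore suffices to bound the levels by $D$. Let $\lambda_t$ be the number of classes above that of $t$. By backward induction, every line of $\Lambda_t$ has level at most $\lambda_t+\log_2(\text{weight})$ if $t$ is unmarked, and at most one more if $t$ is marked. Indeed, the lines of $J_t$ satisfy the first bound, because a marked $s$ with $u(s)=t$ has $\lambda_s<\lambda_t$. Merging preserves this bound, because it at least doubles the smaller weight. A weight counts distinct marked options, so it is at most $n$, and every level is at most $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}(b)]
By Lemmas~\ref{lem-cert-sound} and~\ref{lem-cert-complete}, it suffices to find a certified plan of largest credit among those of supply at most $m$.

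The parent relation makes a plan an ordered tree, numbered in preorder. Thresholds increase strictly from parent to child, and do not increase from one sibling to the next. Conversely, these two conditions ensure that a tree has the parent relation defined above. The option $u(t)$ is the previous sibling of $t$ if that sibling has the same threshold, and is the parent otherwise.

Let $e$ be the cell of the first option after the subtree of $t$, or $C+1$ if there is none. That option has threshold at most $\rho_t$. So the number of buyers assigned to the subtree is
\[N_t=|\{j\ge\rho_t:\ \beta_t\le b_j<g_e\}|.\]
The supply telescopes to $\sum_tN_t(k_t-k_{\mathrm{parent}(t)})$, and the credit telescopes in the same way.

The {\em label} of an option consists of its size, cell, threshold, mark and set of lines. There are $(nm/\eps)^{O(D^2)}$ labels. A {\em fragment} is an option $d$ together with the subtrees of its first few children, possibly none. Its {\em summary} records
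\begin{itemize}
\item the labels of $d$, of the last of these children, and of the last option of the fragment;
\item the cell of the option that is to follow the fragment;
\item the contributions of the options other than $d$ to the supply and the credit.
\end{itemize}
For each summary, store a fragment with the largest $z_d$ among those whose options other than $d$ meet all conditions.

Every fragment with a child arises by attaching a fragment with root $t$ as the next child of the root of a smaller fragment. The two summaries determine $N_t$. They also contain the labels of $t-1$, $u(t)$, the parent and the previous sibling, so the ordering conditions, (C1) and (C2) can be checked at $t$. Condition (C3) is checked against the stored $z_t$. A larger $z_t$ never violates a condition or decreases $z_d$, so one fragment per summary suffices. Fill the table in increasing order of the difference between the last size and the root's size. Finally, take the entry of largest credit with root $0$, following cell $C+1$, $z_0\ge0$ and supply at most $m$.

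The time is $(nm/\eps)^{O(D^2)}\poly(|I|)$, and $D=O(\eps^{-1}\log(n/\eps))$.
\end{proof}

\section{Conclusions}

For nondegenerate multi-unit markets with budgets, the ratio $1/2$ for envy-free bundle pricing can be improved to $1-\eps$ in polynomial time. The same holds in every market if ties between a price and a budget are resolved in the seller's favor.

When such ties count as envy, our scheme for degenerate markets takes time quasi-polynomial in $n$ and $m$, and a PTAS remains open. We also leave open whether nondegenerate markets with binary supply have an FPTAS, and whether the NP-hardness result of~\cite{FFLS12} extends to them.

\begin{thebibliography}{99}
\bibitem{AMPP09} G.~Aggarwal, S.~Muthukrishnan, D.~P\'al and M.~P\'al. General auction mechanism for search advertising. In {\em WWW}, 2009. arXiv:0807.1297.
\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. {\em Journal of Algorithms}, 1(4), 1980.
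\bibitem{BFMZ17} S.~Br\^anzei, A.~Filos-Ratsikas, P.~B. Miltersen and Y.~Zeng. Walrasian pricing in multi-unit auctions. In {\em MFCS}, 2017. arXiv:1602.08719.
\bibitem{CDGZ12} N.~Chen, X.~Deng, P.~W. Goldberg and J.~Zhang. On revenue maximization with sharp multi-unit demands. arXiv:1210.0203, 2012.
\bibitem{CLSZ14} R.~Colini-Baldeschi, S.~Leonardi, P.~Sankowski and Q.~Zhang. Revenue maximizing envy-free fixed-price auctions with budgets. In {\em WINE}, 2014.
\bibitem{CLZ16} R.~Colini-Baldeschi, S.~Leonardi and Q.~Zhang. Revenue maximizing envy-free pricing in matching markets with budgets. In {\em WINE}, 2016. arXiv:1610.09221.
\bibitem{DGS86} G.~Demange, D.~Gale and M.~Sotomayor. Multi-item auctions. {\em Journal of Political Economy}, 94(4), 1986.
\bibitem{FFLS12} M.~Feldman, A.~Fiat, S.~Leonardi and P.~Sankowski. Revenue maximizing envy-free multi-unit auctions with budgets. In {\em EC}, pages 532--549, 2012.
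\bibitem{GHKKKM05} V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon and F.~McSherry. On profit-maximizing envy-free pricing. In {\em SODA}, 2005.
\bibitem{IK75} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. {\em Journal of the ACM}, 22(4), 1975.
\bibitem{MSZ15} G.~Monaco, P.~Sankowski and Q.~Zhang. Revenue maximization envy-free pricing for homogeneous resources. In {\em IJCAI}, 2015.
\bibitem{TZ15} B.~Tang and J.~Zhang. Envy-free sponsored search auctions with budgets. In {\em IJCAI}, pages 653--659, 2015.
\bibitem{Vu80} J.~Vuillemin. A unifying look at data structures. {\em Communications of the ACM}, 23(4), 1980.
\end{thebibliography}

\end{document}
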